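\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\DD{{\mathcal D}}
\newcommand\NN{{\mathcal N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Newman polynomials with prescribed zero counts]{On Newman polynomials with prescribed numbers of zeros inside, on and outside the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare and Jankauskas proved that, for $n\ge7$ and $3\le k\le n-3$, some Newman polynomial of degree $n$ has $k$ zeros inside the unit circle and none on it. We strengthen their theorem in two ways. First, we show that the number of zeros on the circle can be prescribed as well: for all $k,l\ge300$ and every $u\ge0$, some Newman polynomial has exactly $k$ zeros inside, $u$ zeros on and $l$ zeros outside the unit circle. For $k,l\ge6$ the same holds with a bounded number of exceptions in each degree. Second, we show that in every sufficiently large degree the polynomial in their theorem can be chosen irreducible, for the whole range of $k$. If $6\le k\le n-6$, then $n\ge1500$ suffices.
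\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\NN_n=\{a_0+a_1z+\dots+a_nz^n:\ a_0=a_n=1,\ a_j\in\{0,1\}\}
\]
be the set of Newman polynomials of degree $n$, and let $\NN$ be the union of these sets. For a polynomial $f\neq0$, we write $N(f)$ for the number of its zeros in the open unit disk $\DD$ and $U(f)$ for the number of its zeros on $\partial\DD$, counted with multiplicity. The reciprocal of a real polynomial $f$ is $f^*(z)=z^{\deg f}f(1/z)$. A polynomial $f\in\NN_n$ has $N(f^*)$ zeros outside the unit circle, so that $N(f)+U(f)+N(f^*)=n$.

The problem of prescribing $N(f)$ under the condition $U(f)=0$ was posed for $\{-1,1\}$ polynomials by Borwein, Choi, Ferguson and Jankauskas \cite{BCFJ}. Following Hare and Jankauskas \cite{HJ}, we call a pair $(k,n)$ with $1\le k\le n-1$ \emph{Newman--admissible} if it is \emph{realized} by some $f\in\NN_n$, that is, if $N(f)=k$ and $U(f)=0$. The main theorem of \cite{HJ} says that this happens whenever $n\ge7$ and $3\le k\le n-3$. The case $k=1$ had been settled by Mukunda \cite{Mu}. For $k=2$, the answer is conjectured in \cite{HJ} to depend, for large $n$, on $n$ modulo $30$.

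That theorem leads to two further questions. The first is whether $U(f)$ can be prescribed together with $N(f)$. It is explained in the introduction of \cite{HJ} that the condition $U(f)=0$ was imposed mainly for want of a method of doing so. Much of the literature on $U(f)$ concerns how small it can be when $f=f^*$; see Borwein, Erd\'elyi, Ferguson and Lockhart \cite{BEFL}, Sahasrabudhe \cite{Saha} and Bedert \cite{Bed}. Mercer \cite{Mer} studied how often a Newman polynomial with few terms has a unimodular zero.

The second question is whether $f$ can be taken irreducible. One motive given in \cite{HJ} is the production of algebraic integers with a given number of conjugates in $\DD$, and a realization of $(k,n)$ yields such an integer of degree $n$ only if it is irreducible. Irreducibility theorems for random $\{0,1\}$ polynomials, such as those in \cite{BKK,Kal}, do not control $N(f)$. The theorem of Schinzel and its refinements \cite{FFK,FM,SSS} treat polynomials $A(z)+z^jB(z)$ with a single long gap. They are suited to a fixed $k$, whereas we need a statement that is uniform in $k$.

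In this paper we answer the first question when the numbers of zeros on both sides of the circle are large enough, and the second when the degree is large enough. We extend the terminology of \cite{HJ} as follows.

\begin{definition}
The \emph{signature} of $f\in\NN$ is the triple $(N(f),U(f),N(f^*))$. A triple $(k,u,l)$ of non-negative integers is \emph{Newman--admissible} if it is the signature of a Newman polynomial. Its \emph{degree} is $k+u+l$.
\end{definition}

Our building blocks are the polynomials found in \cite{HJ}. Their properties are quoted in Proposition \ref{inputs}, and no further machine computation is used. Products without colliding terms also appear in \cite{HJ}, and the polynomials of Lemma \ref{salem} come from a construction of Salem \cite{Sal}. The irreducibility proof is based on the method of Ljunggren \cite{Lj}, in the form that Filaseta \cite{Fil} gave it for $\{0,1\}$ polynomials. We adapt it to polynomials with two gaps of arbitrary relative size.

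\section{Main results}

\subsection{Prescribed signatures}

Our first result is that, away from small values of $k$ and $l$, the signature of a Newman polynomial is subject to no restriction.

\begin{theorem}\label{mainSig}
Every triple $(k,u,l)$ with $k,l\ge300$ and $u\ge0$ is Newman--admissible.
\end{theorem}

The bound on $k$ and $l$ does not depend on $u$. The corresponding statement for $\{-1,1\}$ polynomials is false: in even degree their values at $\pm1$ are odd, so they have an even number of unimodular zeros.

For most values of $u$, the bound $300$ can be lowered to $6$.

\begin{theorem}\label{smallSig}
Let $k,l\ge6$. If
\[
u>40,\qquad \abs{u-k}>20,\qquad \abs{u-l}>20,\qquad u\ne k+l,
\]
then $(k,u,l)$ is Newman--admissible.
\end{theorem}

Some lower bound on $k$ and $l$ is needed for every $u$. This is an easy consequence of the classification of small Pisot numbers.

\begin{proposition}\label{obstr}
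Let $u\ge0$. The triples $(0,u,l)$ with $l\ge1$ and the triples $(1,u,l)$ with $l\ge3$ odd are not Newman--admissible.
\end{proposition}

Together, these results give the exact order of the number of exceptions.

\begin{corollary}\label{count}
The number of inadmissible triples of degree $n$ with $k,l\ge6$ is bounded independently of $n$. Among all $\binom{n+2}{2}$ triples of degree $n$, at least $2n$ and at most $12n+O(1)$ are inadmissible.
\end{corollary}

\subsection{Irreducible polynomials}

Our second result is that, in large degree, no admissible pair is lost by requiring irreducibility over $\Q$.

\begin{theorem}\label{mainIrr}
There is an absolute constant $n_0$ such that every Newman--admissible pair $(k,n)$ with $n\ge n_0$ is realized by an irreducible Newman polynomial. In particular, this holds for all $k\in[3,n-3]$. For $k\in[6,n-6]$ it holds as soon as $n\ge1500$.
\end{theorem}

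Thus, for $n\ge n_0$ and $3\le k\le n-3$, there is an algebraic unit of degree $n$ with $k$ conjugates inside and $n-k$ conjugates outside the unit circle whose minimal polynomial has coefficients $0$ and $1$. The two main theorems can be combined.

\begin{theorem}\label{both}
Let $k,l\ge300$ and $k+l\ge10^4$. For every $u\ge1$ with $u\ne k+l$, the triple $(k,u,l)$ is the signature of a Newman polynomial $(1+z^u)P(z)$ in which $P\in\NN$ is irreducible.
\end{theorem}

The value $u=k+l$ has to be excluded here, since the coefficient of $z^u$ in the product would be $2$.

\subsection{What remains open}

We do not determine all admissible triples, and the constant $300$ is not meant to be sharp. In particular, the conjecture of \cite{HJ} on the pairs $(2,n)$ is not decided here. Nor do we prove that an irreducible realization exists in every degree $n\ge7$. Theorem \ref{mainIrr} leaves this question open for finitely many pairs.

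\section{Proofs of main results}

The auxiliary statements used below are collected in Section \ref{aux}. We begin with the data that we take from \cite{HJ}; all of it appears in the proof of Theorem 2.1 of that paper and in the tables cited there.

\begin{proposition}[Hare and Jankauskas]\label{inputs}\
\begin{enumerate}
\item[(a)] Let
\[
\Gamma=\{-18,-14,-12,-11,-10,-8,-7,-6,-3,-2,-1,4,6,7,8,11,14,17,20\}.
\]
The polynomial $S(z)=\sum_{\gamma\in\Gamma}z^{18+\gamma}\in\NN_{38}$ satisfies $N(S)=18$ and $\abs{S}>2$ on $\partial\DD$.
\item[(b)] For $6\le k\le18$ there is $F_k\in\NN$ with $N(F_k)=k$, $\deg F_k\le\min\{k+8,25\}$ and $\abs{F_k}>1$ on $\partial\DD$.
\item[(c)] For each row of Table \ref{patterns} and every sufficiently large $n$ in the stated class, the polynomial of degree $n$ with the stated coefficient pattern realizes $(k,n)$.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
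\small
\begin{tabular}{@{}ccll@{}}
\toprule
no. & $k$ & Coefficients, from $a_0$ to $a_n$ & Degrees\\
\midrule
1 & 3 & $110010(01)^m0001001$ & $n$ even\\
2 & 3 & $110011(01)^m0001$ & $n$ odd, $n\not\equiv3\pmod 8$\\
3 & 3 & $1011(0001)^m$ & $n\equiv3\pmod4$\\
4 & 4 & $1110001001(0)^m1$ & $n$ even\\
5 & 4 & $1011(1100)^m111011$ & $n\equiv1\pmod4$\\
6 & 4 & $11101(0110)^m011$ & $n\equiv3\pmod4$\\
7 & 5 & $1001000111(0)^m1$ & $n$ odd\\
8 & 5 & $11001001001011(01)^m001001001$ & $n$ even, $n\not\equiv6\pmod8$\\
9 & 5 & $1001011(10001011)^m$ & $n\equiv6\pmod8$\\
\bottomrule
\end{tabular}
\medskip
\caption{Patterns from \cite{HJ} for $k=3,4,5$.}\label{patterns}
\end{table}

For $f\in\NN$, let $\Delta(f)$ be the set of positive differences between exponents that occur in $f$. If $\Delta(f)$ and $\Delta(g)$ are disjoint, then no two terms of the expanded product $fg$ have the same exponent. Hence $fg\in\NN$, and its signature is the sum of those of $f$ and $g$. In particular, for $u\ge1$,
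\begin{equation}\label{prod}
\text{if $f$ has signature $(k,0,l)$ and $u\notin\Delta(f)$, then $(1+z^u)f\in\NN$ has signature $(k,u,l)$.}
\end{equation}

For integers $q\ge1$, $k>18q$ and $l>20q$, put
\begin{equation}\label{defP}
P_{k,l,q}(z)=1+z^{k-18q}S(z^q)+z^{k+l}=1+\sum_{\gamma\in\Gamma}z^{k+q\gamma}+z^{k+l}.
\end{equation}
For $q=1$ this is the polynomial used in \cite{HJ}. It lies in $\NN_{k+l}$ for every $q$. Since $S(z^q)$ has $18q$ zeros in $\DD$, Rouch\'e's theorem shows that its signature is $(k,0,l)$. Its differences satisfy
\begin{equation}\label{diffs}
\Delta(P_{k,l,q})\subseteq\{q,2q,\dots,38q\}\cup(k+q\Gamma)\cup(l-q\Gamma)\cup\{k+l\}.
\end{equation}
So $q$ can be used to move the differences while the signature stays fixed.

\begin{proof}[Proof of Theorem \ref{mainSig}]
Since $k,l\ge300$, the polynomials $P_{k,l,q}$ are defined for all $q\le7$. For $u=0$ we take $P_{k,l,1}$. In the next three cases we find $q\le7$ with $u\notin\Delta(P_{k,l,q})$, and then \eqref{prod} applies.

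\emph{Case $1\le u\le38$.} As $60\nmid u$, some $q\in\{3,4,5\}$ does not divide $u$. Then $u$ is not in the first set of \eqref{diffs}. All elements of the other three sets are at least $200$.

\emph{Case $39\le u\le266$.} Take $q=1$. Every element of the right side of \eqref{diffs} is at most $38$ or at least $280$.

\emph{Case $u\ge267$, $u\ne k+l$.} By Lemma \ref{dilates}, each of the numbers $u-k$ and $l-u$ belongs to $q\Gamma$ for at most two of the five values $q\in\{1,3,4,5,7\}$. Choose a value for which neither does. Since $38q\le266$, the number $u$ lies in none of the sets in \eqref{diffs}.

\emph{Case $u=k+l$.} Now $u$ is a difference of every Newman polynomial of degree $k+l$, so \eqref{prod} cannot be used. We let the second factor carry two zeros on each side of the circle. By Lemma \ref{salem}, the polynomial
\[
Q(z)=1+z^2+z^3+z^{u+1}(1+z+z^3)
\]
has signature $(2,u,2)$. Each element of $\Delta(Q)$ is at most $3$ or at least $u-2$. The polynomial $P=P_{k-2,l-2,4}$ has degree $u-4$, and its consecutive exponents differ by at least $4$. Hence $\Delta(P)\subseteq[4,u-4]$. It follows that $PQ\in\NN$, with signature $(k,u,l)$.
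\end{proof}

\begin{proof}[Proof of Theorem \ref{smallSig}]
Passing to the reciprocal interchanges $k$ and $l$, so we may assume that $k\le l$. By \eqref{prod}, it is enough to find $f\in\NN$ with signature $(k,0,l)$ and $u\notin\Delta(f)$.

If $l\le20$, then $u>k+l$, and any realization of $(k,k+l)$ will do. One exists by the main theorem of \cite{HJ}. If $l\ge21$ and $k\ge19$, take $f=P_{k,l,1}$ and use \eqref{diffs}. If $l\ge21$ and $k\le18$, take $f=F_k+z^{k+l}\in\NN$. Its signature is $(k,0,l)$ by Rouch\'e's theorem, and $\Delta(f)\subseteq[1,25]\cup[l-8,l+18]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstr}]
A monic factor in $\Z[z]$ of a Newman polynomial has constant term $\pm1$. So if it has no zero in $\DD$, all its zeros are unimodular. This excludes $(0,u,l)$ for $l\ge1$.

Suppose that $f\in\NN$ has signature $(1,u,l)$ with $l\ge3$ odd. Let $h$ be the monic irreducible factor of $f$ that vanishes in $\DD$. All zeros of $f/h$ are unimodular, so $h$ has $l$ zeros outside the circle. If $h$ had a unimodular zero, we would have $h^*=\pm h$ and $l=1$. Hence $U(h)=0$ and $\deg h=l+1$.

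By Lemma \ref{pisot}, the zero of $h$ in $\DD$ is $-1/\theta$, where the minimal polynomial of $\theta$ has constant term $-1$. Its degree $l+1$ is even, so it has a negative zero $\theta'$. Then $-1/\theta'$ is a positive zero of $f$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
An inadmissible triple of degree $n$ with $6\le k\le l$ has $k<300$ and violates a condition of Theorem \ref{smallSig}. For given $k$ and $n$ we have $l=n-k-u$, so the four conditions exclude at most $41$, $41$, $21$ and $1$ values of $u$, respectively. By symmetry, this proves the first assertion. There are at most $12(n+1)$ triples with $\min\{k,l\}\le5$. Finally, the $2n$ triples in which exactly one of $k,l$ is zero are inadmissible by Proposition \ref{obstr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainIrr}]
Since $f^*$ is irreducible whenever $f$ is, we may assume that $k\le n/2$.

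\emph{Case $k\ge19$, $n\ge1500$.} The polynomial $P_{k,n-k,1}$ realizes $(k,n)$. It is irreducible by Corollary \ref{irrP}.

\emph{Case $6\le k\le18$, $n\ge1500$.} The polynomial $f=F_k+z^n$ realizes $(k,n)$. Write $F_k=1+z^rg$ with $g\in\NN$. By Rouch\'e's theorem, $F_k-1$ has $k$ zeros in $\DD$ and none on $\partial\DD$. Hence $U(g)=0$ and $N(g)\le17$. Moreover, $r$, $\deg g$ and $g(1)$ are at most $25$. The last gap of $f$ is
\[
s=n-\deg F_k\ge1475>8\cdot17\log_226,
\]
and $f\ne f^*$ because $r<s$. Proposition \ref{criterion} shows that $f$ is irreducible.

\emph{Case $k\in\{3,4,5\}$.} For each such $k$, the rows of Table \ref{patterns} cover all large $n$. Fix a row, and let $f$ be one of its polynomials, of large degree in the stated class. Summing a geometric progression gives
\begin{equation}\label{ABC}
C(z)f(z)=A(z)\pm z^jB(z),
\end{equation}
where $A,B,C$ are listed in Table \ref{forms}, the sign depends only on the row, and $j\to\infty$ with $n$.

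\begin{table}[ht]
\footnotesize
\begin{tabular}{@{}clll@{}}
\toprule
no. & $A$ & $B$ & $C$\\
\midrule
1 & $1+z-z^2-z^3+z^4-z^6+z^7$ & $1-z^2+z^4-z^5+z^7$ & $1-z^2$\\
2 & $1+z-z^2-z^3+z^4+z^5-z^6$ & $1-z^2+z^4$ & $1-z^2$\\
3 & $1+z^2+z^3-z^4-z^6$ & $1$ & $1-z^4$\\
4 & $1+z+z^2+z^6+z^9$ & $1$ & $1$\\
5 & $1-z+2z^2-z^3+z^4-z^6$ & $1-z+z^2-z^3-z^6$ & $1-z+z^2-z^3$\\
6 & $1+z^2-z^3+z^4-2z^5+2z^6-z^7$ & $1$ & $1-z+z^2-z^3$\\
7 & $1+z^3+z^7+z^8+z^9$ & $1$ & $1$\\
8 & $1+z-z^2-z^3+z^4-z^6+z^7$ & $1-z+z^3-z^4+z^6-z^7+z^9$ & $1-z^2$\\
  & $\qquad{}-z^9+z^{10}+z^{13}-z^{14}$ & &\\
9 & $1+z^3+z^5+z^6+z^7-z^8$ & $1+z^4+z^6+z^7$ & $1-z^8$\\
\bottomrule
\end{tabular}
\medskip
\caption{The polynomials in \eqref{ABC}.}\label{forms}
\end{table}

We first check that $A$ and $B$ are coprime. In every row, $B$ and $C$ have no common zero. A common zero of $A$ and $B$ would therefore be a zero of $f$, so it would be neither unimodular nor a non-negative real number. This is impossible when $B=1$, and also in row 2, where $B$ is cyclotomic. In the other rows it is excluded by the identities
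\begin{align*}
(1+z)B-A&=z^8 &&\text{(row 1)},\\
A-B&=z^2(1+z^2) &&\text{(row 5)},\\
A+z^3B&=(1+z-z^2)(1+z^{12}) &&\text{(row 8)},\\
B-zA&=(1-z)(1-z^8) &&\text{(row 9)}.
\end{align*}
For row 8, note that $1+z-z^2$ is irreducible and has a positive zero, so it is coprime to $f$.

Next, suppose that $f(\alpha)=f(1/\alpha)=0$. By \eqref{ABC}, $\alpha$ is a zero of
\[
A(z)A(1/z)-B(z)B(1/z).
\]
This Laurent polynomial is not zero, since in every row the coefficients of $A$ have a larger sum of squares than those of $B$. So $\alpha$ lies in a finite set independent of $j$. Also $\abs\alpha\ne1$, and $B(\alpha)\ne0$ by coprimality. Hence, for a given $\alpha$, the equation $A(\alpha)\pm\alpha^jB(\alpha)=0$ holds for at most one $j$. Thus $f$ and $f^*$ are coprime for large $j$. As $C$ has only cyclotomic factors, the non-reciprocal part of $A\pm z^jB$ is then $\pm f$.

It remains to exclude the two exceptions in Proposition \ref{schinzel}. The second cannot occur because $A(0)=B(0)=1$. In the first, coprimality would give $A=H^p$ with $p$ prime, $H\in\Z[z]$ and $H(0)=1$. The lowest non-zero coefficient of $A-1$ would then be divisible by $p$, but it is $\pm1$ in every row. Therefore $f$ is irreducible for all large $n$.

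\emph{Case $k\in\{1,2\}$.} Here we show that every realization of large degree is irreducible. If $f\in\NN$ and $U(f)=0$, then every irreducible factor of $f$ has a zero in $\DD$, as in the proof of Proposition \ref{obstr}. This settles $k=1$.

Suppose that there are reducible $f_i\in\NN$ with $N(f_i)=2$, $U(f_i)=0$ and $\deg f_i\to\infty$. Each $f_i$ is a product of two irreducible factors with one zero in $\DD$. By Lemma \ref{pisot}, these zeros are $-1/\theta_i$ and $-1/\theta_i'$, where $\theta_i$ and $\theta_i'$ are Pisot numbers below $\varphi=(1+\sqrt5)/2$. We may assume that the degree of $\theta_i$ tends to infinity. By Proposition \ref{DP}, $\theta_i\to\varphi$, and both zeros stay in a fixed compact subset of $\DD$.

Along a subsequence, $f_i$ converges locally uniformly in $\DD$ to a power series $F$ with coefficients in $\{0,1\}$. It satisfies $F(0)=1$ and $F(-1/\varphi)=0$. Since $\varphi^{-1}+\varphi^{-3}+\varphi^{-5}+\dots=1$, this forces
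\[
F(z)=1+z+z^3+z^5+\dots=\frac{1+z-z^2}{1-z^2}.
\]
This function has only one zero in $\DD$, and that zero is simple. This contradicts Hurwitz's theorem.

The last two cases impose only finitely many lower bounds on $n$, so a single $n_0$ serves for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{both}]
For these $u$, the proof of Theorem \ref{mainSig} produces the polynomial $(1+z^u)P_{k,l,q}$ with $q\le7$. Since $k+l\ge10^4>1422\cdot7$, Corollary \ref{irrP} applies.
\end{proof}

\section{Auxiliary propositions and lemmas}\label{aux}

\subsection{Quoted results}

We use three theorems from the literature. The first is due to Dimitrov \cite{Dim}; see also \cite{MS}.

\begin{proposition}[Dimitrov]\label{dimitrov}
A non-zero algebraic integer of degree $d$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$.
\end{proposition}

The \emph{non-reciprocal part} of an integer polynomial is what remains, up to sign, after all its irreducible factors $h$ with $h^*=\pm h$ are removed. The next theorem goes back to Schinzel. We quote it from Filaseta, Ford and Konyagin \cite{FFK}, where an explicit bound for $j$ is given.

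\begin{proposition}[Schinzel; Filaseta, Ford and Konyagin]\label{schinzel}
Let $A,B$ be coprime in $\Z[z]$, with $A(0)B(0)\ne0$. For all sufficiently large $j$, the non-reciprocal part of $A+z^jB$ is irreducible or equal to $\pm1$, unless one of the following holds:
\begin{enumerate}
\item[(i)] $-AB$ is a $p$th power for some prime $p$ dividing $j$;
\item[(ii)] $4\mid j$ and, for some $\varepsilon\in\{-1,1\}$, one of $\varepsilon A$, $\varepsilon B$ is a fourth power and the other is four times a fourth power.
\end{enumerate}
\end{proposition}

A Pisot number is a real algebraic integer $\theta>1$ whose other conjugates lie in $\DD$. Dufresnoy and Pisot \cite{DP} listed all Pisot numbers below $\varphi=(1+\sqrt5)/2$ with their minimal polynomials; see also \cite[Chapter 7]{Book}. We need two features of their list.

\begin{proposition}[Dufresnoy and Pisot]\label{DP}
For each $x<\varphi$ there are only finitely many Pisot numbers below $x$. The minimal polynomial of every Pisot number below $\varphi$ has constant term $-1$.
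\end{proposition}

\subsection{Lemmas on signatures}

\begin{lemma}\label{dilates}
No integer belongs to three of the sets $\Gamma$, $3\Gamma$, $4\Gamma$, $5\Gamma$, $7\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $x\in q_1\Gamma\cap q_2\Gamma\cap q_3\Gamma$ with $q_1<q_2<q_3$, and write $x=q_1\gamma$. The multipliers are pairwise coprime, so $q_2q_3$ divides $\gamma$. Since $0<\abs\gamma\le20$, we have $q_2q_3\in\{12,15,20\}$.

If $q_2q_3=12$, then $\gamma=-12$ and $q_1=1$, but $x/3=-4\notin\Gamma$. The value $15$ is impossible because $\pm15\notin\Gamma$. If $q_2q_3=20$, then $\gamma=20$ and $q_1\in\{1,3\}$. In that case $x/4$ is $5$ or $15$, and neither is in $\Gamma$.
\end{proof}

\begin{lemma}\label{salem}
For $v\ge17$, the polynomial $Q=1+z^2+z^3+z^v(1+z+z^3)$ has signature $(2,v-1,2)$.
\end{lemma}

\begin{proof}
Let $E=1+z^2+z^3$, so that $Q=E+z^vE^*$. The polynomial $E$ has one real zero, which is less than $-1$. Its two non-real zeros therefore lie in $\DD$, and $N(E)=2$, $N(E^*)=1$. For $z=e^{it}$ and $x=2\cos t$,
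\[
\abs{E(z)}^2=1+x(x-1)(x+2)=\tfrac14+(x+2)\left(x-\tfrac12\right)^2+\tfrac14(1-x).
\]
Using the first expression for $x\ge1$ and the second for $x<1$, we get $\abs E>1/2$ on $\partial\DD$. Also $\abs{E'}\le5$ there.

The function $\psi=z^vE^*/E$ has modulus $1$ on $\partial\DD$ and winding number $v+1-2=v-1$. Moreover,
\[
\frac{d}{dt}\arg\psi(e^{it})=v+3-2\,\Re\frac{zE'(z)}{E(z)}>v-17\ge0.
\]
Hence $\psi=-1$ at exactly $v-1$ points of $\partial\DD$, and each of them is a simple zero of $Q=E\cdot(1+\psi)$. Since $Q=Q^*$ has degree $v+3$, two of the remaining four zeros lie inside the circle and two lie outside.
\end{proof}

\begin{lemma}\label{pisot}
Let $h$ be a monic irreducible factor of $f\in\NN$ with $N(h)=1$ and $U(h)=0$. Then the zero of $h$ in $\DD$ is $-1/\theta$, where $\theta<\varphi$ is a Pisot number of degree $\deg h$. The minimal polynomial of $\theta$ has constant term $-1$.
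\end{lemma}

\begin{proof}
The zero is real, and it is negative because $f$ has no zero in $[0,\infty)$. It is an algebraic unit whose other conjugates lie outside the unit circle, so $\theta$ is a Pisot number. For $0<x\le1/\varphi$ we have $f(-x)>1-x/(1-x^2)\ge0$. Hence $\theta<\varphi$, and Proposition \ref{DP} gives the last assertion.
\end{proof}

\subsection{An irreducibility criterion}

The next lemma says that a Newman polynomial whose inner terms are close together is determined, up to reciprocation, by its modulus on the unit circle. The position of the inner terms plays no role, and this is what makes Theorem \ref{mainIrr} uniform in $k$.

\begin{lemma}\label{rigid}
Let $f=1+p(z)+z^n\in\NN_n$, and suppose that any two exponents of $p$ differ by less than $n/2$. If $w\in\Z[z]$ satisfies $w(0)\ne0$, $w(1)=f(1)$ and $ww^*=ff^*$, then $w=f$ or $w=f^*$.
\end{lemma}

\begin{proof}
The polynomial $w=\sum w_jz^j$ has degree $n$. Comparing the coefficients of $z^n$ in $ww^*$ and $ff^*$ gives $\sum w_j^2=f(1)=\sum w_j$. Hence every $w_j$ is $0$ or $1$, and $w=1+p_1(z)+z^n\in\NN_n$ with $p_1(1)=p(1)$.

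Put $\tilde p(z)=z^np(1/z)$ and $\tilde p_1(z)=z^np_1(1/z)$. The equation $ff^*=ww^*$ becomes
\begin{equation}\label{homometric}
(1+z^n)(p+\tilde p)+p\tilde p=(1+z^n)(p_1+\tilde p_1)+p_1\tilde p_1.
\end{equation}
For a polynomial $c=\sum c_jz^j$, let
\[
\lambda(c)=\sum_{j<n/2}c_j+\tfrac12c_{n/2},
\]
where the last term is absent if $n$ is odd. The coefficients of $p+\tilde p$ are symmetric about $n/2$, so $\lambda(p+\tilde p)=p(1)$. In the same way, $\lambda(p_1+\tilde p_1)=p_1(1)$. By hypothesis, all exponents of $p\tilde p$ exceed $n/2$. Applying $\lambda$ to \eqref{homometric}, we obtain $\lambda(p_1\tilde p_1)=0$. Since $p_1\tilde p_1$ has non-negative coefficients, all its exponents exceed $n/2$ as well.

Now \eqref{homometric} shows that $p+\tilde p$ and $p_1+\tilde p_1$ agree in all degrees up to $n/2$. By symmetry they are equal. Using \eqref{homometric} again, we get $p\tilde p=p_1\tilde p_1$. Therefore
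\[
(p_1-p)(p_1-\tilde p)=p_1^2-p_1(p_1+\tilde p_1)+p_1\tilde p_1=0,
\]
so $p_1=p$ or $p_1=\tilde p$.
\end{proof}

The condition $U(f)=0$ does not by itself exclude self-reciprocal factors. We exclude them by bounding their degree independently of the two gaps.

\begin{proposition}\label{criterion}
Let $g\in\NN$ satisfy $U(g)=0$, let $1\le r\le s$, and put
\[
n=r+\deg g+s,\qquad f(z)=1+z^rg(z)+z^n.
\]
Suppose that $U(f)=0$, $f\ne f^*$, $n>2\deg g$ and
\begin{equation}\label{gap}
s>8N(g)\log_2\bigl(g(1)+1\bigr).
\end{equation}
Then $f$ is irreducible.
\end{proposition}

\begin{proof}
Let $h\in\Z[z]$ be the monic greatest common divisor of $f$ and $f^*$. Its zeros, with their multiplicities, are invariant under $\alpha\mapsto1/\alpha$, and none is unimodular. Hence $\deg h=2N(h)$.

Since $f-f^*=z^r(g-z^{s-r}g^*)$, the polynomial $h$ divides the non-zero polynomial $g-z^{s-r}g^*$. On $\partial\DD$ we have $\abs{g^*}=\abs g>0$. By Rouch\'e's theorem, $\tau g-z^{s-r}g^*$ has exactly $N(g)$ zeros in $\DD$ for every $\tau>1$. Letting $\tau\to1$ and using Hurwitz's theorem, we see that $g-z^{s-r}g^*$ has at most $N(g)$ zeros in $\DD$. Thus
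\[
\deg h\le2N(g).
\]

Suppose that $h\ne1$. Its zeros are not roots of unity, so by Proposition \ref{dimitrov} one of them, say $\beta$, satisfies $\abs\beta\ge2^{1/(8N(g))}$. The polynomial $f-z^n$ has $g(1)+1$ terms, each of degree at most $n-s$. From $f(\beta)=0$ we therefore get
\[
\abs\beta^n\le\bigl(g(1)+1\bigr)\abs\beta^{n-s},
\]
which contradicts \eqref{gap}. So $f$ and $f^*$ are coprime.

Now let $f=f_1f_2$ with monic $f_1,f_2\in\Z[z]$. Since $\deg g<n/2$, Lemma \ref{rigid} applies to $w=f_1f_2^*$. If $w=f$, then $f_2=f_2^*$ divides both $f$ and $f^*$, so $f_2=1$. If $w=f^*$, then $f_1=1$ for the same reason.
\end{proof}

\begin{corollary}\label{irrP}
If $k>18q$, $l>20q$ and $k+l\ge1422q$, then $P_{k,l,q}$ is irreducible.
\end{corollary}

\begin{proof}
Apply Proposition \ref{criterion} to $P_{k,l,q}$ or to its reciprocal, chosen so that $r\le s$. Then $g$ is $S(z^q)$ or $S^*(z^q)$, so $U(g)=0$, $\deg g=38q$, $g(1)=19$ and $N(g)\le20q$. We have $U(f)=0$ and $n=k+l>76q$, and $f\ne f^*$ because $S\ne S^*$. Finally,
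\[
s\ge\frac{k+l-38q}{2}\ge692q>160q\log_220.\qedhere
\]
\end{proof}

\end{document}
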